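\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
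\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Representation homology and cyclic homology]{Most representation homology does not come from cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss identified symmetric homology with one-dimensional representation homology and computed it for polynomial algebras: it is freely generated by finitely many derived characters. We show that in higher dimensions derived characters account for almost none of the homology. For a polynomial algebra in sufficiently many variables, and for any free graded commutative algebra with at least two odd variables, the $\GL_n$-invariant representation homology has dimension $e^{\Theta(n^2)}$ in weights up to $Cn^2$, while the characters generate a subspace of dimension $e^{o(n^2)}$. An exponential gap appears already for three commuting variables, which is the smallest possible number. As an application, we prove that the classical $Q$-cohomology of $\mathcal N=4$ Yang-Mills theory with gauge group $U(n)$ has entropy of order $n^2$, and that almost all of it is fortuitous.
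\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

By a theorem of Procesi \cite{P}, the $\GL_n$-invariant functions on the scheme of $n$-dimensional representations of an algebra $A$ are generated, in characteristic $0$, by characters. Berest, Khachatryan and Ramadoss \cite{BKR} constructed derived versions of both objects. If $R\to A$ is a semi-free DG resolution and $(R)_n$ is the coordinate ring of the DG scheme of $n$-dimensional representations of $R$, then the {\it representation homology} of $A$ is $\HR_*(A,k^n):=\mathrm H_*[(R)_n]$. The matrix trace induces the {\it derived character map} on cyclic homology,
\[
\Tr_n(A)_*:\ \HC_*(A)\,\to\,\cH_n(A):=\HR_*(A,k^n)^{\GL_n}.
\]
We write $\cT_n(A)\subseteq\cH_n(A)$ for the subalgebra generated by its image. A basic problem, going back to \cite{BKR,BR1}, is to determine how much of $\cH_n(A)$ lies in $\cT_n(A)$.

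The first algebras to consider are the polynomial algebras and their graded analogues. Let $\mfa$ be a finite-dimensional, non-negatively graded vector space, viewed as an abelian DG Lie algebra, and let $A=U\mfa=\Lambda_k(\mfa)$. Placing $\mfa$ in {\it weight} $1$ gives $\cH_n(A)$ a second grading, with finite-dimensional components.

For $n=1$ the answer is known. Berest and Ramadoss \cite{BR2} proved that $\HR_*(A,k)$ is the symmetric homology $\HS_*(A)$ and that
\[
\HS_*(U\mfa)\,\cong\,\Lambda_k[\,\overline{\mathrm H}_{*+1}(\mfa,k)\,]\,.
\]
This settled a conjecture of Ault and Fiedorowicz \cite{AF} in characteristic $0$; for arbitrary ground rings, see \cite{BR3}. The generators on the right are characters, so $\cT_1=\cH_1$. Characters also generate in the limit $n\to\infty$ (see \cite{BR1}). For all $n$, they generate when $\mfa$ has two even generators, by the derived Harish-Chandra conjecture of \cite{BFPRW}, proved by Li, Nadler and Yun \cite{LNY}. They also generate when $\mfa$ has one even and one odd generator, by the strong Macdonald conjecture, proved by Fishel, Grojnowski and Teleman \cite{FGT}.

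Little has been proved in the remaining cases. For three commuting variables, classes outside $\cT_n$ have been found for small $n$ by computer calculations in the physics literature (see \cite{CKLLP,CCKLL}). Our main theorem shows that such classes, far from being exceptional, make up nearly all of the homology.

\begin{theorem}\label{T1}
There is an integer $d_0$ with the following property. Let $A=U\mfa$ be as above, put $e=\dim\mfa$, and assume that
\[
\dim\mfa_{\rm ev}\ge d_0\qquad\text{or}\qquad \dim\mfa_{\rm odd}\ge 2\,.
\]
Then there are constants $C,C'$ such that, for all sufficiently large $n$,
\[
e^{n^2/2}\,\le\,\dim\cH_n(A)_{\le Cn^2}\,\le\, e^{C'n^2},\qquad
\dim\cT_n(A)_{\le Cn^2}\,\le\,\exp\big(C'n^{2-2/(e+1)}\big).
\]
Here the subscript indicates the range of weights, and dimensions are summed over all homological degrees. In particular, this holds for $A=k[x_1,\ldots,x_d]$ with $d\ge d_0$.
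\end{theorem}

\begin{remark}
The scale of weights is optimal: by Lemma~\ref{Lup}(a), the part of $\cH_n(A)$ of weight $o(n^2)$ has dimension $e^{o(n^2)}$. The theorem also covers two odd generators, the case of $\dim\mfa=2$ not treated in \cite{LNY,FGT}. There $\cH_n(A)$ is the relative Lie algebra cohomology of the double current algebra $\gl_n[z_1,z_2]$, and it is far too large to have a description of Macdonald type.
\end{remark}

The case of three even and two odd generators has a meaning in physics. Up to regrading, $\cH_n(A)$ is then
\[
\mathrm H^*\big(\gl_n\otimes k[z_1,z_2]\otimes\Lambda(\theta_1,\theta_2,\theta_3),\ \gl_n\big),
\]
which Chang and Yin \cite{CY} identified with the classical $Q$-cohomology of $\mathcal N=4$ Yang-Mills theory. The classes in $\cT_n(A)$ are called multi-graviton classes, and the others are called {\it fortuitous}. Chang and Lin \cite{CL1,CL2} found the first fortuitous class, for $n=2$. They proposed that fortuitous classes are the microstates of black holes, and hence should dominate at charges of order $n^2$, with entropy of order $n^2$.

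\begin{corollary}\label{Cphys}
For a suitable $C$, the classical $Q$-cohomology of $\mathcal N=4$ Yang-Mills theory with gauge group $U(n)$ has dimension $e^{\Theta(n^2)}$ in weights up to $Cn^2$. Its multi-graviton part has dimension $e^{O(n^{5/3})}$ in these weights.
\end{corollary}

Growth of order $e^{cn^2}$ has been derived in physics from complex saddle points of the superconformal index (see \cite{BM,CCMM,CKKN}), and it has been observed numerically for three commuting variables in \cite{Ch}. Those arguments do not exclude cancellations, and we know of no earlier proof. Our proof uses a finer Euler characteristic than the superconformal index, so Corollary~\ref{Cphys} concerns the classical cohomology, not that index.

Our second theorem locates the point at which an exponential gap opens for polynomial algebras.

\begin{theorem}\label{T2}
Let $A=k[x_1,x_2,x_3]$, with $x_1$ in bidegree $(1,0)$ and $x_2,x_3$ in bidegree $(0,1)$. There is a constant $C$ such that, for every sufficiently large $m$, one can find $n\le Cm^2$, $i\le Cm^3$ and $j\le Cm^2$ with
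\[
\dim\cH_n(A)_{i,j}\,\ge\, e^{m^2/3},\qquad \dim\cT_n(A)_{i,j}\,\le\, e^{Cm^{7/4}}.
\]
\end{theorem}

These spaces are multihomogeneous summands of the corresponding spaces for any larger number of variables. Thus for $k[x_1,\ldots,x_d]$ the characters generate everything if $d\le2$, and an exponentially small fraction, along a sequence of ranks and degrees, if $d\ge3$.

\begin{remark}
We expect Theorem~\ref{T1} to hold with $d_0=3$, but we do not prove this. Our $d_0$ is large, and we have not computed it. For $3\le d<d_0$, Theorem~\ref{T2} gives a lower bound that is exponential in $n$, not in $n^2$.
\end{remark}

The Euler characteristic of $\cH_n(A)$ is an integral over $U(n)$ depending on a parameter $q$. For real $q$ the integrand is positive, but the integral is small. For suitable complex $q$ the integrand is large, but its phase is of order $n^2$. The key point is Proposition~\ref{Pmain}, which shows that this phase does not destroy the integral. We prove it by moving the eigenvalues to a contour on which the phase becomes almost constant. This adapts the change of variables that Shcherbina \cite{Sh} and Bekerman, Figalli and Guionnet \cite{BFG} used for real potentials; complex one-body potentials are treated in \cite{GKL}. Theorem~\ref{T2} rests on an exact identity (Lemma~\ref{Ldual}) that recovers the Euler characteristics for two odd variables from those for three even ones. The idea of this identity comes from the giant graviton expansion of Gaiotto and Lee \cite{GL}.

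The paper is organized as follows. In Section~\ref{S2}, we prove the upper bounds and collect the facts we need about random matrices and symmetric functions. In Section~\ref{S3.1}, we prove Proposition~\ref{Pmain}. We deduce Theorem~\ref{T1} in Section~\ref{S3.2} and Theorem~\ref{T2} in Section~\ref{S3.3}. Corollary~\ref{Cphys} is the case $e=5$ of Theorem~\ref{T1}.

\subsection*{Notation and conventions}
The field $k$ has characteristic $0$. All our complexes are defined over $\Q$, so in the proofs we take $k=\C$. The functor $\Lambda_k$ is the graded symmetric algebra. We write $[q^i]F$ for the coefficient of $q^i$ in $F$, and $(s;q)_r=\prod_{0\le i<r}(1-sq^i)$. Haar measure $dU$ on $U(n)$ has mass $1$, and $\Delta(u)=\prod_{i<j}(u_i-u_j)$.

\section{Preliminaries}\label{S2}

\subsection{Euler characteristics}\label{S2.1}
Fix a homogeneous basis $a_1,\ldots,a_e$ of $\mfa$. It refines the weight to a grading by $\Z_{\ge0}^e$. Let $K$ be the Chevalley-Eilenberg coalgebra of $\mfa$, that is, the graded symmetric coalgebra on $\mfa[1]$. Its cobar construction $R=T(\bar K[-1])$ is a semi-free resolution of $A=U\mfa$, and
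\[
(R)_n\,=\,\Lambda_k\big(\gl_n^*\otimes\bar K[-1]\big)
\]
as a graded algebra (see \cite{BFPRW}). The space $\bar K$ has dimension at most $1$ in each multidegree.

For a sequence $f=(f_1,f_2,\ldots)$, put
\[
Z_n(f)\,:=\,\int_{U(n)}\exp\Big(\sum_{r\ge1}\frac{f_r}{r}\,|\tr U^r|^2\Big)\,dU\,.
\]
By the Molien-Weyl formula, the multigraded Euler characteristic of $\cH_n(A)$ is
\begin{equation}\label{Molien}
\chi_n(q_1,\ldots,q_e)=Z_n(f),\qquad
f_r=1-\prod_{a_i\ {\rm even}}(1-q_i^r)\prod_{a_i\ {\rm odd}}(1-q_i^r)^{-1}.
\end{equation}
This holds both formally and for $|q_i|<1$. We write $\chi_n(q)$ for $\chi_n(q,\ldots,q)$.

\begin{lemma}\label{Lup}
{\rm (a)} For $0<\rho<1$, the dimensions of the weight components of $(R)_n$ satisfy
\[
\sum_w\rho^w\dim\,((R)_n)_w\,\le\, e^{\varphi(\rho)n^2},
\]
where $\varphi(\rho)<\infty$ is independent of $n$ and tends to $0$ as $\rho\to0$.

{\rm (b)} There is a constant $C$, depending only on $e$, such that for all $\beta\in(0,1]^e$,
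\[
\sum_{\alpha\in\Z^e_{\ge0}}\exp(-\alpha\cdot\beta)\,\dim\cT_n(A)_\alpha\,\le\,\exp\big(C/(\beta_1\cdots\beta_e)\big).
\]
\end{lemma}

\begin{proof}
The algebra $(R)_n$ has at most $n^2$ generators in each multidegree $\alpha\neq0$. So (a) holds with $\varphi(\rho)=-\sum_{\alpha\ne0}\log(1-\rho^{|\alpha|})$.

For (b), recall that $\HH_*(A)\cong\Lambda_k(\mfa\oplus\mfa[1])$, and that in positive weight Connes' operator embeds $\HC_*(A)$ into $\HH_{*+1}(A)$ (see \cite[Sect. 4.1, 5.4]{L}). Hence $\dim\HC_*(A)_\alpha\le2^e$ for $\alpha\ne0$. Since $\cH_n(A)_0=k$, the sum in (b) is at most $\prod_{\alpha\ne0}(1-\exp(-\alpha\cdot\beta))^{-2^e}$. Using $(1-\exp(-y))^{-1}\le1+1/y$, we bound the logarithm of this product by
\[
2^e\sum_{r\ge1}\frac1r\Big(\prod_{i=1}^e\Big(1+\frac1{r\beta_i}\Big)-1\Big)\,\le\,\frac{C}{\beta_1\cdots\beta_e}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lcoef}
Suppose that $0<|q_0|<1$ and $|\chi_n(q_0)|\ge e^{n^2}$ for all large $n$. Then there is a constant $C$ such that, for all large $n$, some $w\le Cn^2$ satisfies $|[q^w]\chi_n|\ge e^{n^2/2}$.
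\end{lemma}

\begin{proof}
Fix $\rho\in(|q_0|,1)$. By Lemma~\ref{Lup}(a), the terms of $\chi_n(q_0)$ with $w>Cn^2$ contribute at most $(|q_0|/\rho)^{Cn^2}e^{\varphi(\rho)n^2}$. This is at most $1$ for large $C$. There are only $O(n^2)$ other terms.
\end{proof}

\subsection{The Gaussian unitary ensemble}\label{S2.2}
Let $\mathbb P$ be the probability measure $\gamma_n^{-1}\Delta(u)^2e^{-n\sum u_i^2/2}\,du$ on $\R^n$. Let $\sigma$ be the semicircle law on $[-2,2]$, and put $\nu=\sum_i\delta_{u_i}-n\sigma$. We use the following facts; see \cite[Ch. 2]{AGZ} for the first three and \cite{GT} for the last.
\begin{enumerate}
\item $\gamma_n=(2\pi)^{n/2}n^{-n^2/2}\prod_{j=1}^nj!=\exp(-3n^2/4+o(n^2))$.
\item $\mathbb P(\max|u_i|\le3)\to1$ as $n\to\infty$.
\item If $\phi:\R\to\R$ has Lipschitz constant $a$, then $N=\int\phi\,d\nu$ satisfies $\mathbb P(|N-\mathbb EN|>y)\le2e^{-y^2/2a^2}$.
\item $|\mathbb E\,\nu((-\infty,x])|$ is bounded, uniformly in $x$ and $n$.
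\end{enumerate}

\begin{lemma}\label{Lfluct}
There are absolute constants $\eps_0,C>0$ with the following property. Let $R_0\ge3$ and $\cB=[-R_0,R_0]^n$. If $H(u,v)$ is holomorphic and bounded by $\eps\le\eps_0$ on the polydisc $|u|,|v|<3R_0$, then
\[
\int_{\cB}\Big|\exp\Big(\iint H\,d\nu\,d\nu\Big)-1\Big|\,d\mathbb P\,\le\, C\eps\,.
\]
\end{lemma}

\begin{proof}
For $a\ge1$, let $\phi_a(u)=(u/R_0)^a$ on $[-R_0,R_0]$, extended by constants to a continuous function on $\R$. It is $a$-Lipschitz and has total variation at most $2$. By (3) and (4), the variable $N_a=\int\phi_a\,d\nu$ has sub-Gaussian norm $O(a)$. Hence $N=\sum_a3^{-a}|N_a|$ has sub-Gaussian norm $O(1)$. Expand $H$ in a power series. Since $\nu$ has total mass $0$, Cauchy's estimates give $|\iint H\,d\nu\,d\nu|\le\eps N^2$ on $\cB$. Finally, $\mathbb E(e^{\eps N^2}-1)=O(\eps)$ for small $\eps$.
\end{proof}

\subsection{Hall-Littlewood functions}\label{S2.3}
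Let $p_r$ be the power sums, and let $P_\lambda,Q_\lambda$ be the Hall-Littlewood symmetric functions with parameter $q$. The $P_\lambda$ form a $\Q[q]$-basis of $\Q[q][p_1,p_2,\ldots]$. Write $l(\lambda)$ for the number of parts of $\lambda$. We need the Cauchy identity and the orthogonality relations (see \cite[III.4, VI.9]{M}):
\begin{gather}
\exp\Big(\sum_r\frac{1-q^r}{r}\,p_r(x)p_r(y)\Big)=\sum_\lambda P_\lambda(x)Q_\lambda(y)\,,\label{Cauchy}\\
\int_{U(n)}P_\mu(U)\,Q_\lambda(U^{-1})\exp\Big(\sum_r\frac{q^r}{r}|\tr U^r|^2\Big)dU=\frac{\delta_{\lambda\mu}}{(q;q)_{n-l(\lambda)}}\,.\label{orth}
\end{gather}
The last integral is zero if $l(\lambda)>n$. We also use the vertex operator form of the Macdonald operator (see \cite{FHHSY}), with the first Macdonald parameter set to zero. If $D$ is the constant term in $z$ of
\[
\eta(z)=\exp\Big(\sum_r\frac{1-q^{-r}}{r}\,p_rz^r\Big)\exp\Big(-\sum_rz^{-r}\frac{\partial}{\partial p_r}\Big),
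\]
then
\begin{equation}\label{eigen}
DP_\lambda=q^{-l(\lambda)}P_\lambda\,.
\end{equation}

\section{Proofs of Main Results}\label{S3}

\subsection{A matrix integral with complex interaction}\label{S3.1}
All our lower bounds come from the following proposition.

\begin{proposition}\label{Pmain}
There is $\delta\in(0,1)$ with the following property. Let $\ell\ge\delta^{-2}$. Let $V$ be an even function of period $2\pi\ell$, holomorphic near the strip $|\im x|\le1/\delta$, such that $V(0)=0$ and
\begin{enumerate}
\item[(a)] $|V''(x)|\le2$ for $|\im x|\le1$;
\item[(b)] $|V(x)-x^2/4|\le\delta$ for complex $x$ with $|x|\le1/\delta$;
\item[(c)] $\re V(x)\ge\frac1{80}|x|\min(|x|,1/\delta)$ for real $x$ with $|x|\le\pi\ell$.
\end{enumerate}
Put
\[
F(x)=\prod_{i<j}\Big(2\ell\sin\frac{x_i-x_j}{2\ell}\Big)^2\exp\Big(-\sum_{i,j}V(x_i-x_j)\Big),\qquad
J_n=\int_{(\R/2\pi\ell\Z)^n}F\,dx\,.
\]
Then $|J_n|\ge e^{-n^2}$ for all sufficiently large $n$.
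\end{proposition}

\begin{proof}
We choose constants in the following order. First comes an absolute constant $R_0\ge5$, to be fixed in Step 4. Then $\delta$ is small in terms of $R_0$. Finally, $n$ is large in terms of all other data. Put $R=4R_0$. The constants implicit in $O(\delta)$ depend only on $R_0$.

\smallskip
{\it Step 1: removing the translation symmetry.}
Put $c(x)=\ell\cos(x/\ell)$ and $s(x)=\ell\sin(x/\ell)$, and let $X=\sum c(x_i)$ and $Y=\sum s(x_i)$. Insert the identity
\[
1=\frac1{2\pi}\int_{\C}e^{-|\zeta-X-\sqrt{-1}\,Y|^2/2}\,d^2\zeta
\]
into $J_n$. A simultaneous translation of the $x_i$ preserves $F$ and rotates $X+\sqrt{-1}\,Y$. We can therefore integrate out the argument of $\zeta$, which gives
\begin{equation}\label{gauge}
J_n=\int F\,e^{-Y^2/2}\,G(X)\,dx\,,\qquad G(X):=\int_0^\infty\rho\,e^{-(\rho-X)^2/2}\,d\rho\,.
\end{equation}
The function $G$ is entire. It satisfies $G(X)-G(-X)=\sqrt{2\pi}X$ and $|G(X)|\le e^{(\im X)^2/2}G(\re X)$, and $G(X)\le e^{-X^2/2}$ for real $X\le0$. Consequently
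\begin{gather}
|G(X)-\sqrt{2\pi}X|\le1\qquad\text{if }\ \re X\ge|\im X|\,,\label{G1}\\
|G(X)|\le(1+3|X|)\exp\big(\tfrac12(\im X)^2-\tfrac12\min(\re X,0)^2\big)\qquad\text{for all }X\,.\label{G2}
\end{gather}

\smallskip
{\it Step 2: the contour.}
For complex $x,y$ with $|x|,|y|\le2R$, define
\[
H_0(x,y)=\log\frac{2\ell\sin((x-y)/2\ell)}{x-y}-V(x-y)-\frac{s(x)s(y)}2+\frac{x^2+y^2}4\,.
\]
This function is symmetric and holomorphic. By (b) and the inequality $\ell\ge\delta^{-2}$, it is $O(\delta)$. When all $|x_i|\le2R$, we have
\begin{equation}\label{local}
F\,e^{-Y^2/2}=\Delta(x)^2\exp\Big(-\frac n2\sum_ix_i^2+\sum_{i,j}H_0(x_i,x_j)\Big).
\end{equation}

Consider the Banach space of functions $\tau$ that are continuous on the disc $|u|\le R$ and holomorphic inside it, with the supremum norm. For $\|\tau\|\le1$, put $T(u)=u+\tau(u)$ and
\[
\Psi_\tau(u)=\int\Big[H_0(Tu,Tv)+\log\Big(1+\frac{\tau(u)-\tau(v)}{u-v}\Big)\Big]d\sigma(v)-\frac{\tau(u)^2}4\,.
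\]
For $|v|\le2$, the maximum principle bounds the divided difference by $2\|\tau\|/(R-2)$. Hence the three terms of $\Psi_\tau$ are Lipschitz in $\tau$, with constants $O(\delta)$, $2/(R-4)$ and $1/2$ respectively. So $\tau\mapsto\Psi_\tau$ is $1$-Lipschitz, and $\|\Psi_0\|=O(\delta)$. The linear operator $g\mapsto2(g(u)-g(0))/u$ has norm at most $4/R\le1/5$. By the contraction principle, there is a $\tau$ with
\begin{equation}\label{fixed}
\tfrac12\,u\,\tau(u)=\Psi_\tau(u)-\Psi_\tau(0)\,,\qquad\|\tau\|=O(\delta)\,.
\end{equation}
With this $\tau$, define
\[
H(u,v)=H_0(Tu,Tv)+\log\frac{Tu-Tv}{u-v}-\frac{(Tu)^2-u^2+(Tv)^2-v^2}4\,.
\]
This function is symmetric, holomorphic and $O(\delta)$ for $|u|,|v|\le3R_0$. Equation \eqref{fixed} says that $\int H(u,v)\,d\sigma(v)$ is a constant $h=O(\delta)$. Therefore
\begin{equation}\label{center}
\sum_{i,j}H(u_i,u_j)=n^2h+\iint H\,d\nu\,d\nu\,.
\end{equation}

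On the real line, multiply $\tau$ by a smooth cutoff that equals $1$ on $[-R_0,R_0]$ and vanishes outside $[-2R_0,2R_0]$. Extend the result with period $2\pi\ell$, and continue to write $T(u)=u+\tau(u)$. For small $\delta$,
\begin{equation}\label{Tbound}
|T(u)-u|\le\tfrac12\,,\qquad|T'(u)-1|\le\tfrac12\qquad(u\in\R)\,.
\end{equation}
By Cauchy's theorem, applied to one variable at a time, we may substitute $x_i=T(u_i)$ in \eqref{gauge}. This gives
\[
J_n=\int_{(\R/2\pi\ell\Z)^n}\Omega(u)\,du\,,\qquad\Omega=F\,e^{-Y^2/2}\,G(X)\prod_iT'(u_i)\,.
\]

\smallskip
{\it Step 3: the main term.}
On the box $\cB=[-R_0,R_0]^n$ we have
\[
\Delta(Tu)^2\prod_iT'(u_i)=\Delta(u)^2\prod_{i,j}\frac{Tu_i-Tu_j}{u_i-u_j}\,,
\]
where the factors with $i=j$ are the derivatives. Also $X=n\ell(1+O(\delta))$ on $\cB$. Combining \eqref{G1}, \eqref{local} and \eqref{center}, we obtain
\[
\Omega=(1+O(\delta))\,\sqrt{2\pi}\,n\ell\,e^{n^2h}\;\Delta(u)^2e^{-n\sum u_i^2/2}\,\exp\Big(\iint H\,d\nu\,d\nu\Big).
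\]
Put $\cI=\sqrt{2\pi}\,n\ell\,|e^{n^2h}|\,\gamma_n$. By Lemma~\ref{Lfluct} and facts (1), (2) of Section~\ref{S2.2}, for small $\delta$ and large $n$,
\begin{equation}\label{mainterm}
\Big|\int_{\cB}\Omega\Big|\ge\frac{\cI}2\,,\qquad\int_{\cB}|\Omega|\le2\cI\,,\qquad\cI\ge e^{-0.9n^2}.
\end{equation}
It remains to show that the integral of $|\Omega|$ over the complement of $\cB$ is $o(\cI)$.

\smallskip
{\it Step 4: the complement of the box.}
In this step we use only (a), (c) and \eqref{Tbound}. All constants $C,B,B_1$, and those implicit in $O(\cdot)$, are absolute; in particular, they do not depend on $R_0$. For $u\in\R/2\pi\ell\Z$, let $|u|$ denote the distance to $0$, and put $E(u)=\re V(u)\ge0$. Since $V'(0)=0$, condition (a) and \eqref{Tbound} give, for real $u,v$,
\begin{equation}\label{basic}
\begin{gathered}
|V(u+y)-V(u)|\le C(1+|u|)\qquad(y\in\C,\ |y|\le1)\,,\\
C^{-1}|u-v|\le\Big|2\ell\sin\frac{Tu-Tv}{2\ell}\Big|\le C|u-v|\,,\\
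|c(Tu)-c(u)|+|s(Tu)-s(u)|\le C\,.
\end{gathered}
\end{equation}
Condition (c) gives
\begin{equation}\label{superlin}
\lambda|u|\le E(u)+80\lambda^2\qquad\text{for }\ 0<\lambda\le1/(80\delta)\,.
\end{equation}
Let $X_0=\sum c(u_i)$ and $Y_0=\sum s(u_i)$. Then $X-X_0$ and $Y-Y_0$ are $O(n)$. From \eqref{G2}, \eqref{basic} and \eqref{superlin}, we get
\[
|\Omega|\le\exp\Big(Cn^2-\frac12\sum_{i,j}E(u_i-u_j)-\frac14Y_0^2-\frac14\min(X_0,0)^2\Big).
\]
Hence, for a suitable $B$, the integral of $|\Omega|$ is at most $e^{-2n^2}$ outside the set where
\begin{equation}\label{good}
\sum_{i,j}E(u_i-u_j)\le Bn^2,\qquad|Y_0|\le Bn\,,\qquad X_0\ge-Bn\,.
\end{equation}

We claim that \eqref{good} implies $\sum_j|u_j|\le B_1n$. Indeed, some index $i$ has $\sum_jE(u_i-u_j)\le Bn$, and so $\sum_j|u_i-u_j|\le Cn$ by \eqref{superlin}. The functions $c$ and $s$ are $1$-Lipschitz on $\R$. It follows that $|s(u_i)|\le C$ and $c(u_i)\ge-C$. As $c^2+s^2=\ell^2$ and $\ell$ is large, this forces $|u_i|\le C$, which proves the claim.

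Now fix $u_2,\ldots,u_n$ such that
\begin{equation}\label{good2}
\sum_{i,j\ge2}E(u_i-u_j)\le Bn^2,\qquad\sum_{j\ge2}|u_j|\le B_1n\,,
\end{equation}
and regard $|\Omega|$ as a function of $u=u_1$. We have $\re X\ge n\ell/2\ge|\im X|$ and $|X|\le2n\ell$. So $|G(X)|$ lies between $n\ell$ and $6n\ell$, by \eqref{G1}. Next, $Y=s(Tu)+Y'$, where $Y'=O(n)$ is independent of $u$. Since $|u|\le\pi\ell\le n$, we have $Y^2-Y'^2=O(n(1+|u|))$. Together with \eqref{basic}, this shows that $|\Omega|=M\,e^{-\Phi(u)}$, where $M$ is independent of $u$ and
\[
\Phi(u)=2\sum_{j\ge2}\big[E(u-u_j)-\log|u-u_j|\big]+O\big(n(1+|u|)\big).
\]

By \eqref{good2}, some $i\ge2$ has $\sum_{j\ge2}E(u_i-u_j)\le2Bn$. By \eqref{superlin} and \eqref{good2}, it satisfies $\sum_{j\ge2}|u_i-u_j|\le Cn$ and $|u_i|\le C$. By \eqref{basic}, the average of $\Phi$ over $[u_i,u_i+1]$ is at most $Cn$. Jensen's inequality gives
\[
\int e^{-\Phi(u)}\,du\ge e^{-Cn}.
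\]
On the other hand, suppose that $|u|>R_0\ge8B_1$. At least $n/2$ indices $j\ge2$ have $|u_j|\le4B_1$, and for these $|u-u_j|\ge|u|/2$. Since $1/\delta\ge R_0$, condition (c) yields
\[
\Phi(u)\ge n|u|\,(R_0/320-C)\,.
\]
We can therefore fix an absolute constant $R_0$ such that, whenever \eqref{good2} holds,
\[
\int_{|u_1|>R_0}|\Omega|\,du_1\,\le\,2\pi\ell\,e^{-n}\int|\Omega|\,du_1\,.
\]

Integrate this over $u_2,\ldots,u_n$, and do the same with each of the other variables in place of $u_1$. If $\cI'$ denotes the integral of $|\Omega|$ outside $\cB$, we obtain
\[
\cI'\le2\pi\ell\,n\,e^{-n}(\cI'+2\cI)+e^{-2n^2}.
\]
Thus $\cI'=o(\cI)$, and \eqref{mainterm} gives $|J_n|\ge\cI/4\ge e^{-n^2}$.
\end{proof}

\subsection{Growth of representation homology}\label{S3.2}
Fix $\delta$ as in Proposition~\ref{Pmain}. Given a sequence $f$ and a number $\ell>0$, put
\[
W(\theta)=\sum_{r\ge1}\frac{f_r}{r}\cos r\theta\,,\qquad V(x)=W(0)-W(x/\ell)\,.
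\]
Weyl's integration formula gives
\[
Z_n(f)=\frac{e^{n^2W(0)}\,\ell^{-n^2}}{(2\pi)^n\,n!}\,J_n\,.
\]
Hence $|Z_n(f)|\ge e^{n^2}$ for all large $n$, provided that $\ell$ and $V$ satisfy the hypotheses of Proposition~\ref{Pmain} and
\begin{equation}\label{height}
\re W(0)\ge3+\log\ell\,.
\end{equation}
Note that (b) holds if $|V''(x)-1/2|\le2\delta^3$ for $|x|\le1/\delta$.

\begin{proposition}\label{Plarge}
In each of the following cases, there is $q_0$ with $0<|q_0|<1$ such that $|\chi_n(q_0)|\ge e^{n^2}$ for all large $n$:
\begin{enumerate}
\item[(i)] $\mfa$ is even, of sufficiently large dimension $d$;
\item[(ii)] $\mfa$ is odd, of dimension $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{Molien}, $f_r=1-(1-q_0^r)^d$. Fix a large real number $b$, put $\ell=\sqrt{2b}$, and let
\[
q_0=1-\exp\big((\log(b-1)+\pi\sqrt{-1}\,)/d\big).
\]
Then $f_1=b$ and $q_0=O_b(1/d)$. For large $d$, we have $|f_r|\le2d|q_0|^r$ for all $r\ge2$. Hence $W(0)=b+O_b(1/d)$ and
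\[
V(x)=b\,(1-\cos(x/\ell))+V_1(x)\,,
\]
where $V_1(0)=V_1'(0)=0$ and $V_1''=O_b(1/d)$ on the strip $|\im x|\le\ell$. The first summand has second derivative $\frac12\cos(x/\ell)$, and it is at least $x^2/\pi^2$ for real $|x|\le\pi\ell$. So (a), (b), (c) and \eqref{height} hold if we first take $b$ large and then take $d$ large.

(ii) Here $f_r=1-(1-q_0^r)^{-2}$. Fix $\vartheta$ with $0<\vartheta\le\min(\delta^3,\pi/6)$, and put $\kappa=\frac12\sin\vartheta$. For small $\eps>0$, let
\[
\omega=\eps\,e^{\sqrt{-1}(\pi/2-\vartheta)},\qquad q_0=e^{-\omega},\qquad L=\log(1/\eps)\,,\qquad\ell=\sqrt{2L}/\eps\,.
\]
The implicit constants below may depend on $\vartheta$, but not on $\eps$. Put $\xi=e^{2\sqrt{-1}\vartheta}$, so that $-\omega^{-2}=\xi\eps^{-2}$. For $r\le1/\eps$, we have $(1-q_0^r)^{-2}=(r\omega)^{-2}(1+O(r\eps))$. For $r>1/\eps$, we have $f_r=O(e^{-2\kappa\eps r})$. Thus
\begin{equation}\label{fr}
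f_r=\frac{\xi}{\eps^2r^2}\,\mathbf 1_{r\le1/\eps}+O\Big(\frac{e^{-\kappa\eps r}}{\eps r}\Big).
\end{equation}
In particular, $\re W(0)\ge\frac12\eps^{-2}-O(\eps^{-1})$, which gives \eqref{height} for small $\eps$.

Write $\theta=x/\ell$. The strip $|\im\theta|\le\kappa\eps/2$ contains the strip $|\im x|\le1/\delta$ when $\eps$ is small. On the former strip, \eqref{fr} gives
\[
V''(x)=\frac1{2L}\Big(\xi\sum_{r\le1/\eps}\frac{\cos r\theta}{r}+O(1)\Big).
\]
In this sum $|\cos r\theta|\le2$, which gives (a). If $|x|\le1/\delta$, then $|\theta|\le\eps$, so $\cos r\theta=1+O(r\eps)$ and the sum is $L+O(1)$. Thus $V''(x)=\xi/2+O(1/L)$. As $|\xi-1|/2\le\delta^3$, this gives (b).

It remains to check (c). Let $0<|\theta|\le\pi$ be real. Put $y=|\theta|/\eps$, so that $|x|=y\sqrt{2L}$, and put $N=\min(1/\eps,\pi/|\theta|)\ge1$. We have $V(x)=\sum_rf_r(1-\cos r\theta)/r$. Since $\re\xi\ge\frac12$ and $1-\cos r\theta\ge2r^2\theta^2/\pi^2$ for $r\le N$, the first term of \eqref{fr} contributes to $\re V(x)$ at least
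\[
\pi^{-2}y^2\sum_{r\le N}\frac1r\ \ge\ \pi^{-2}y^2\max(1,\log N)\,.
\]
The second term contributes
\[
O\Big(\eps^{-1}\sum_re^{-\kappa\eps r}\min(\theta^2,r^{-2})\Big)=O\big(\min(y^2,y)\big).
\]
If $y\le\eps^{-1/2}$, then $\log N\ge L/2$. So, for small $\eps$,
\[
\re V(x)\ge\frac{y^2L}{4\pi^2}=\frac{x^2}{8\pi^2}\ge\frac{x^2}{80}\,.
\]
If $y>\eps^{-1/2}$, then, again for small $\eps$,
\[
\re V(x)\ge\frac{y^2}{2\pi^2}\ge\frac{|x|}{2\pi^2\sqrt{2L\eps}}\ge\frac{|x|}{\delta}\,.
\]
This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $d_0$ be a dimension for which Proposition~\ref{Plarge}(i) holds. By assumption, a subset of the basis of $\mfa$ spans a subspace $\mfa'$ as in (i) or (ii). The space $\cH_n(U\mfa')$ is the sum of those multihomogeneous components of $\cH_n(U\mfa)$ whose degrees are supported on this subset. The absolute value of an Euler characteristic is at most the total dimension. So Proposition~\ref{Plarge} and Lemma~\ref{Lcoef} give the lower bound.

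The upper bound for $\cH_n(A)$ follows from Lemma~\ref{Lup}(a). For $\cT_n(A)$, apply Lemma~\ref{Lup}(b) with all $\beta_i$ equal to $\beta=n^{-2/(e+1)}$. This gives
\[
\log\dim\cT_n(A)_{\le Cn^2}=O(\beta n^2+\beta^{-e})=O\big(n^{2-2/(e+1)}\big).\qedhere
\]
\end{proof}

\subsection{Three commuting variables}\label{S3.3}
Let $I_n(q,t)=\chi_n(q,t,t)$ be the bigraded Euler characteristic of $\cH_n(k[x_1,x_2,x_3])$, with $I_0=1$. Let $O_m(t)$ be the Euler characteristic $\chi_m(t)$ for two odd variables. Define series $c_l(q,t)$ by
\begin{equation}\label{cl}
\sum_{l\ge0}c_l\,s^l=(s;q)_\infty\sum_{n\ge0}I_n\,s^n.
\end{equation}

\begin{lemma}\label{Ldual}
The series $c_l$ is divisible by $t^l$. For every $m\ge1$,
\[
O_m(t)=\prod_{r\ge1}(1-t^r)^2\cdot\sum_{l\ge0}\,[q^{ml}]\,c_l\,.
\]
\end{lemma}

\begin{proof}
Put $g_r=1-(1-t^r)^2$, and let $\Gamma$ be the algebra endomorphism $p_r\mapsto g_rp_r$. Let $\Gamma_\lambda$ be the coefficient of $P_\lambda$ in $\Gamma P_\lambda$. It lies in $t^{|\lambda|}\Q[q,t]$.

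By \eqref{Molien}, $I_n=Z_n(f)$ with $f_r=q^r+(1-q^r)g_r$. Apply $\Gamma$ to \eqref{Cauchy} in the variables $x$, evaluate at $(U,U^{-1})$, and integrate using \eqref{orth}. The result is
\[
I_n=\sum_{l(\lambda)\le n}\frac{\Gamma_\lambda}{(q;q)_{n-l(\lambda)}}\,.
\]
Euler's identity $\sum_rs^r/(q;q)_r=1/(s;q)_\infty$ now shows that $c_l=\sum_{l(\lambda)=l}\Gamma_\lambda$. This proves the first claim. By \eqref{eigen}, it also gives
\begin{equation}\label{trace}
\sum_lc_l\,q^{-ml}=\Tr(\Gamma D^m)\,.
\end{equation}
The trace is taken over all symmetric functions, and it converges $t$-adically.

In the basis of monomials in the $p_r$, the entries of $D$ are polynomials in $q^{-1}$, while those of $\Gamma$ do not involve $q$. So the coefficient of $q^0$ in \eqref{trace} is obtained by setting $q^{-1}=0$ in $\eta(z)$. After this substitution,
\[
\eta(z_1)\cdots\eta(z_m)=\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)\exp\Big(\sum_r\frac{p_r(z)}{r}\,p_r\Big)\exp\Big(-\sum_rp_r(z^{-1})\frac{\partial}{\partial p_r}\Big),
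\]
where $p_r(z^{\pm1})=\sum_iz_i^{\pm r}$. On polynomials in one variable $p$, the composite of $e^{\alpha p}e^{\beta\,d/dp}$ followed by the substitution $p\mapsto gp$ has trace
\[
\sum_{j\ge0}g^j\sum_{i=0}^j\binom ji\frac{(\alpha\beta)^i}{i!}=\frac1{1-g}\exp\Big(\frac{\alpha\beta g}{1-g}\Big).
\]
Apply this to each $p_r$, noting that $-g_r/(1-g_r)=1-(1-t^r)^{-2}$. We find that $\sum_l[q^{ml}]c_l$ is $\prod_r(1-t^r)^{-2}$ times the constant term in $z_1,\ldots,z_m$ of
\[
\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)\exp\Big(\sum_r\frac{1-(1-t^r)^{-2}}{r}\,p_r(z)\,p_r(z^{-1})\Big).
\]
The exponential is symmetric in the $z_i$. By Weyl's integration formula and \eqref{Molien}, this constant term is $O_m(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Proposition~\ref{Plarge}(ii) and Lemma~\ref{Lcoef}, for every large $m$ there is $w\le Cm^2$ with $|[t^w]O_m|\ge e^{m^2/2}$. Expanding \eqref{cl}, we get
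\[
c_l=\sum_{n=0}^l\frac{(-1)^{l-n}q^{\binom{l-n}2}}{(q;q)_{l-n}}\,I_n\,.
\]
Substitute this in Lemma~\ref{Ldual}. Only the terms with $l\le w$ contribute to $[t^w]O_m$. This expresses $[t^w]O_m$ as a sum of $m^{O(1)}$ terms of the form
\[
\alpha\,\alpha'\cdot[q^it^j]\,I_n\,,\qquad n\le w\,,\quad j\le w\,,\quad i\le mw\,.
\]
Here $\alpha$ is a coefficient of $\prod_r(1-t^r)^2$ in degree at most $w$, and $\pm\alpha'$ is a coefficient of some $1/(q;q)_r$ in degree at most $mw$. The number of partitions of $N$ is $e^{O(\sqrt N)}$, so $|\alpha\alpha'|\le e^{O(m^{3/2})}$. Hence, for large $m$, one of the coefficients $[q^it^j]I_n$ has absolute value at least $e^{m^2/3}$. This is the required lower bound for $\dim\cH_n(A)_{i,j}$.

Finally, apply Lemma~\ref{Lup}(b) with $\beta_1=m^{-5/4}$ and $\beta_2=\beta_3=m^{-1/4}$. We obtain
\[
\log\dim\cT_n(A)_{i,j}\le\beta_1i+\beta_2j+O(\beta_1^{-1}\beta_2^{-2})=O(m^{7/4})\,.
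\]
This completes the proof of the theorem.
\end{proof}

\end{document}
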